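\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{propo}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem{THM}{Theorem}
\theoremstyle{remark}
\newtheorem{Example}[Defn]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Integral extensions and hook Schur powers]{On integral extensions between tensor powers of the abelianization functor and its symmetric and hook Schur powers}
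\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fa$ be the abelianization functor on finitely generated free groups. Kim and Vespa computed the integral groups $\Ext^i(\fa,S^d\circ\fa)$ for $i=1,2,d-2,d-1$. We compute them for all $i$ and $d$, with explicit cocycles. More generally, we determine the abelian groups $\Ext^i(\fa^{\otimes c},S_\lambda\circ\fa)$ for all $i$, all $c$ and all hook partitions $\lambda$. For symmetric powers the torsion has squarefree exponent, while for general hooks elements of every order occur. The main tool is a decomposition of a complex over $\Zp[\tau]$ which encodes all hooks at once. We also answer two questions of Kim and Vespa, on the comparison with functors on free abelian groups and on a map dividing $d$ by a prime.
\end{abstract}

\maketitle

Ext-groups between functors on free groups govern the stable cohomology of automorphism groups of free groups with twisted coefficients (see \cite{Dj,V,Ar}). For the usual multilinear functors they are well understood over $\mathbb Q$. Much less is known about their torsion.

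We write $\gr$ for the category of finitely generated free groups and $\mathcal F(\gr;\Z)$ for the category of functors from $\gr$ to abelian groups. Unless a subscript says otherwise, Ext-groups are taken in $\mathcal F(\gr;\Z)$. The abelianization functor is denoted by $\fa$, and the tensor, symmetric and exterior powers by $T^c$, $S^d$ and $\Lambda^d$.

Vespa \cite{V} showed that $\Ext^*(\fa,S^d\circ\fa)$ is rationally trivial for $d\ge2$. Arone \cite{Ar} found a bounded complex computing these groups and tabulated them for $d\le 9$. Kim and Vespa \cite{KV} set out to understand the pattern of this table. They determined the columns $i=1,2$ and the diagonals $i=d-2,d-1$, and they computed $\Ext^*(T^2\circ\fa,S^d\circ\fa)$ for $d\le5$.

Our first result gives the whole table. Fix a prime $p$. Put $B_0(t)=0$ and, for $n\geq 1$,
\[
B_n(t)=\sum_{\pi}t^{2N(\pi)-N'(\pi)}(1+t)^{N'(\pi)-1}.
\]
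Here $\pi$ runs over the partitions of $n$ into parts $1,p,p^2,\dots$, the integer $N(\pi)$ is the number of parts, and $N'(\pi)$ is the number of distinct parts.

\begin{THM}\label{A}
Let $d\ge2$. Each group $\Ext^i(\fa,S^d\circ\fa)$ is finite, and its $p$-primary part is an $\Fp$-vector space. The dimension of this space is the coefficient of $t^i$ in
\[
\begin{cases}
B_{d/p}(t)&\text{if } d\equiv0 \pmod p,\\
t\,B_{(d-1)/p}(t)&\text{if } d\equiv1 \pmod p,\\
0&\text{otherwise.}
\end{cases}
\]
\end{THM}

Proposition \ref{basis} provides a basis of cocycles. Table \ref{tab} shows the three rows which follow those computed in \cite{Ar}.

\begin{table}[h]
\scalebox{0.85}{$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
d\ \backslash\ i&1&2&3&4&5&6&7&8&9&10&11\\ \hline
10&0&\Z/6&\Z/10&\Z/2&\Z/2&\Z/6&\Z/2&0&\Z/2&0&0\\ \hline
11&\Z/11&0&\Z/2&\Z/10&\Z/2&\Z/2&\Z/2&\Z/2&0&\Z/2&0\\ \hline
12&0&\Z/66&\Z/6&\Z/2&(\Z/2)^2&\Z/2&\Z/6&\Z/2&\Z/2&0&\Z/2\\ \hline
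\end{array}$}
\medskip
\caption{$\Ext^i(\fa,S^d\circ\fa)$}\label{tab}
\end{table}

\begin{THM}\label{B}
Let $c\geq 1$. The graded group $\Ext^*(T^c\circ\fa,S^d\circ\fa)$ is zero for $d<c$, and is $\Z$ in degree $0$ for $d=c$. For $d>c$ it is finite, and its $p$-primary part in degree $i$ is an $\Fp$-vector space whose dimension is the coefficient of $t^iu^d$ in
\[
\frac{t^{1-c}}{1+t}\Bigl((1+tu)\prod_{j\ge1}\frac{1+tu^{p^j}}{1-t^2u^{p^j}}-1\Bigr)^c .
\]
\end{THM}

The main part of the paper treats all hook Schur functors. For $0\le r<d$, let
\[
L_{d,r}=S_{(r+1,1^{d-r-1})}=\mathrm{Im}\bigl(\Lambda^{d-r}\otimes S^r\to\Lambda^{d-r-1}\otimes S^{r+1}\bigr)
\]
be the image of the Koszul differential. This family joins $L_{d,0}=\Lambda^d$ to $L_{d,d-1}=S^d$, the two targets considered in \cite{KV}.

\begin{THM}\label{C}
Let $1\le r<d$. The groups $\Ext^i(\fa,L_{d,r}\circ\fa)$ are finite and vanish for $i<d-r$. The group $\Ext^{d-r}(\fa,L_{d,r}\circ\fa)$ is cyclic of order $d/\gcd(d,\mathrm{lcm}(1,\dots,r))$.

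Let $v=v_p(d)$ and let $r=\sum_k r_kp^k$ be the base-$p$ expansion of $r$. For $s\ge1$, the $p$-primary part of $\Ext^{d-r+s}(\fa,L_{d,r}\circ\fa)$ is an $\Fp$-vector space whose dimension is the coefficient of $t^s$ in
\[
\sum_{0\le k<v,\ r_k\ne0}t\,B_{\lfloor r/p^{k+1}\rfloor}(t)\;+\;
\begin{cases}B_{\lfloor r/p^{v+1}\rfloor}(t)&\text{if } r_v=0,\\ 0&\text{otherwise.}\end{cases}
\]
\end{THM}

The general statement needs more notation. For $j\geq 0$, put $\ell_{2j}=p^j$, $\ell_{2j+1}=p^{j+1}-p^j$ and
\[
\Phi_{2j}=\frac1{1-u^{p^j}}\prod_{k\ge j}\frac{1+t(uz)^{p^k}}{1-t^2(uz)^{p^{k+1}}},\qquad
\Phi_{2j+1}=\frac{1+tu^{p^{j+1}}z^{p^j}}{1-t^2(uz)^{p^{j+1}}}\,\Phi_{2j+2}.
\]
Define a power series in $t,u,z$ by
\[
F_c=\sum_{n\ge0}\frac{1-z^{\ell_n}}{1-z}\cdot\frac{(\Phi_n-1)^c-(\Phi_{n+1}-1)^c}{1+tz^{\ell_n}} .
\]
Let $\mathbf d=(d_1,\dots,d_c)$ be a composition of $d$, that is, a sequence of positive integers with sum $d$. Let $o(\mathbf d)$ be the first index $a$ at which $v_p(d_a)$ is minimal. For $U\subset\{1,\dots,c\}$ with $|U|\le r$, put
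\[
\varphi_{\mathbf d,r}(U)=\min\Bigl\{\sum_{a\in U}\bigl(v_p(d_a)-j_a\bigr)\ \Bigm|\ 0\le j_a\le v_p(d_a),\ \sum_{a\in U}p^{j_a}\le r\Bigr\}.
\]

\begin{THM}\label{D}
Let $c\ge1$ and $0\le r<d$. The groups $\Ext^i(T^c\circ\fa,L_{d,r}\circ\fa)$ are finitely generated and are determined as follows.
\begin{enumerate}
\item The rank is $\rho=\binom{d-1}{c-1}\binom{c-1}{r}$ for $i=d-c$, and is $0$ for the other values of $i$.
\item For $i=d-r-c+1+s$, the $p$-primary torsion subgroup is a direct sum of $n_s$ nonzero cyclic groups, where $\rho t^r+(1+t)\sum_s n_st^s$ is the coefficient of $u^dz^r$ in $F_c$.
\item For $h\ge2$, the number of these cyclic groups which have order $p^h$ is the number of pairs $(\mathbf d,U)$ as above such that
\[
o(\mathbf d)\notin U,\qquad |U|=s<r,\qquad \varphi_{\mathbf d,r}(U\cup\{o(\mathbf d)\})-\varphi_{\mathbf d,r}(U)=h .
\]
\end{enumerate}
\end{THM}

We also settle two questions raised in \cite{KV}. Proposition \ref{compare} explains why $\Ext^1(\fa,S^d\circ\fa)$ agrees with its analogue for functors on free abelian groups. Proposition \ref{phi} shows that the map $\phi_d$ of \cite{KV} is surjective on cohomology for $d>p$ and computes its kernel. The injectivity in higher degrees hoped for in \cite{KV} fails for every such $d$.

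Theorems \ref{A} and \ref{B} rest on the observation that Arone's complexes, taken together, form the cobar construction of the coalgebra $\Z[x]$. The cohomology of this construction is known in other guises, and for these two theorems only the link with functors on free groups should be regarded as new. The calculation goes back to Cartan's work on $K(\Z,3)$ \cite{Ca}. Touz\'e \cite{To}, extending Akin \cite{Ak}, used the dual bar construction to find the integral Ext-groups from $S^d$ to $\Lambda^d$ among strict polynomial functors. See also \cite{BMT} for several variables and \cite[Appendix A]{KP} for the cohomology of $\mathbb G_a$ over $\Z$. A footnote in \cite{Ar} announces work in progress of Arone, Kim and Vespa on $\Ext^*(\fa,S^d\circ\fa)$, which we have not seen.

The closest precursors of Theorems \ref{C} and \ref{D} are due to Raicu and VandeBogert \cite{RV1,RV2}. Over a field, they compute the stable sheaf cohomology of hook Schur functors and the Ext-groups between hooks among strict polynomial functors. For $c=1$, our mod $p$ count (Proposition \ref{modp}) is another form of their calculation. Over $\Z$, the first, second and highest Ext-groups between hook Weyl modules are found in \cite{MS,St}. To our knowledge, the integral results in all degrees given by Theorems \ref{C} and \ref{D} are new. Partitions other than hooks, and sources other than tensor powers, are not treated here.

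To prove Theorems \ref{C} and \ref{D}, we resolve $L_{d,r}$ by a truncated Koszul complex and record the place of truncation by a variable $\tau$. This leads to a complex $X_d$ over $\Zp[\tau]$ which does not depend on $r$. The key step is Theorem \ref{decomp}, which splits $X_d$ into a resolution of one cyclic module and a sum of Koszul complexes on pairs $(p,\tau^\ell)$. Only the cyclic modules can produce torsion of order greater than $p$, and their derived tensor products can be computed.

\subsection*{Organisation of the paper}
Section \ref{s1} expresses the Ext-groups through cobar constructions. Theorems \ref{A} and \ref{B} are proved in Section \ref{s2}. The complex $X_d$ is constructed and decomposed in Section \ref{s3}. Theorem \ref{C} follows in Section \ref{s4} and Theorem \ref{D} in Section \ref{s5}. Section \ref{s6} deals with the two questions from \cite{KV}.

\subsection*{Notation and Conventions}
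\begin{enumerate}
\item $p$ is a fixed prime, $v_p$ is the $p$-adic valuation and $\Zp$ is the localization of $\Z$ at $p$.
\item $\Gamma(\xi)$ is the divided power algebra on $\xi$, with basis $\xi^{[n]}=\xi^n/n!$.
\item Besides the (co)homological \emph{degree}, complexes carry up to two further gradings, called \emph{weight} and \emph{level}. Only the degree produces signs. A subscript $d$ on a complex selects the part of weight $d$, and an overline selects the part of positive weight.
\end{enumerate}

\section{Recollections on functors on free groups}\label{s1}

We use the following facts from \cite[Section 1]{KV}. Let $P$ be the reduced summand of the functor $G\mapsto\Z[G]$ on $\gr$. For $n\geq 1$ the functor $P^{\otimes n}$ is projective, and $\Hom(P^{\otimes n},F)$ is the cross-effect $\mathrm{cr}_nF(\Z,\dots,\Z)\subset F(\Z^{*n})$. The positive part of the normalized bar complex of a group defines a complex $\cR$ with $\cR_n=P^{\otimes n}$ for $n\ge1$. Its only homology is $\fa$, in degree $1$. By the K\"unneth formula, $\cR^{\otimes c}$ is a complex of projectives whose only homology is $T^c\circ\fa$, in degree $c$.

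For a finitely generated free abelian group $V$, let $K(V)=\Lambda(V)\otimes S(V)$ be the Koszul algebra. Its differential is the derivation given by $v\otimes1\mapsto1\otimes v$. We give $\Lambda^m\otimes S^j$ cohomological degree $-m$, weight $m+j$ and level $j$. The differential raises the level by one. A superscript $\le r$ will denote the quotient by the part of level $>r$. Since $K_d$ is exact for $d>0$, the only cohomology of $K_d^{\le r}$ is $L_{d,r}$, in degree $r-d$.

The algebra $\cH=K(\Z)=\Lambda(y)\otimes\Z[x]$ is a differential graded Hopf algebra, with $x,y$ primitive and $y\mapsto x$. Let $\Omega\cH=\bigoplus_{n\geq0}\overline{\cH}^{\otimes n}$ be its cobar construction, in which $[a_1|\cdots|a_n]$ has degree $n+\sum_k\deg a_k$. We write $\Omega$ for the cobar construction of $\Z[x]$. It is the free associative ring on the elements $[x^n]$, $n\ge1$, of degree $1$ and weight $n$, with the derivation
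\[
\delta[x^n]=-\sum_{0<k<n}\binom nk[x^k|x^{n-k}].
\]
Thus $\Omega_d^{\bullet+1}$ is the version $\mathrm C_d^\bullet$ of Arone's complex used in \cite[Section 2]{KV}. The basis element $\langle n_1\cdots n_k\rangle$ there is $[x^{n_1}|x^{n_2-n_1}|\cdots|x^{d-n_k}]$.

\begin{propo}\label{cobar}
For $c\ge1$ and $0\le r<d$, we have
\begin{align*}
\Ext^i(T^c\circ\fa,S^d\circ\fa)&\cong H^{i+c}\bigl((\overline\Omega^{\otimes c})_d\bigr),\\
\Ext^i(T^c\circ\fa,L_{d,r}\circ\fa)&\cong H^{i+c+r-d}\bigl((\overline{\Omega\cH}^{\otimes c})_d^{\le r}\bigr).
\end{align*}
In particular, these groups are finitely generated.
\end{propo}

\begin{proof}
We work weight by weight. We have $K(\Z^n)=\cH^{\otimes n}$, so $\Hom(P^{\otimes n},K\circ\fa)=\overline{\cH}^{\otimes n}$. The inner faces of the bar complex act through the coproduct of $\cH$, and the two outer faces act through the unit. Hence the total complex $\Hom(\cR,K\circ\fa)$ is isomorphic to $\overline{\Omega\cH}$. The product of $K$ gives a chain map
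\[
\Hom(\cR,K\circ\fa)^{\otimes c}\to\Hom(\cR^{\otimes c},K\circ\fa).
\]
Up to sign, its components are the identifications $\overline\cH^{\otimes n_1}\otimes\dots\otimes\overline\cH^{\otimes n_c}=\overline\cH^{\otimes(n_1+\dots+n_c)}$. It is therefore an isomorphism, and it respects weight and level. Finally, the cohomology of $\Hom(\cR^{\otimes c},K_d^{\le r}\circ\fa)$ in degree $i+c+r-d$ is $\Ext^i(T^c\circ\fa,L_{d,r}\circ\fa)$. This proves the second formula. For the first one, replace $K(V)$ by $S(V)$.
\end{proof}

\section{Computation of $\Ext^*(T^c\circ\fa,S^d\circ\fa)$}\label{s2}

Consider the following elements of $\Omega$, of weight $p^j$:
\[
h_j=[x^{p^j}]\quad(j\ge0),\qquad b_j=\sum_{0<k<p^j}\frac1p\binom{p^j}k[x^k|x^{p^j-k}]\quad(j\ge1).
\]
We have $\delta h_0=0$ and $\delta h_j=-pb_j$ for $j\ge1$. As $\Omega$ is torsion free, $\delta b_j=0$.

\begin{Defn}
An \emph{ordered monomial} is a finite product
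$h_0^{\epsilon_0}\,h_1^{\epsilon_1}b_1^{m_1}\,h_2^{\epsilon_2}b_2^{m_2}\cdots$
with $\epsilon_j\in\{0,1\}$ and $m_j\ge0$. It is \emph{admissible} if it has a factor other than $h_0$ and the first such factor is one of the $h_j$. We denote by $E\subset\Omega$ the subcomplex spanned by the ordered monomials.
\end{Defn}

\begin{Lemma}\label{model}
\begin{enumerate}
\item The ordered monomials are linearly independent, and $E\otimes\Zp\to\Omega\otimes\Zp$ is a quasi-isomorphism.
\item The complex $\overline E$ is the direct sum of $\Z h_0$ and of the complexes $\Z m\xrightarrow{\,p\,}\Z\,\frac1p\delta m$, where $m$ is admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
The complex $\Omega\otimes\Fp$ is the normalized Hochschild complex of the group scheme $\mathbb G_a$, and concatenation is the cup product. By \cite[I.4.27]{Ja}, its cohomology ring is
\[
\Lambda(h_0,h_1,\dots)\otimes\Fp[b_1,b_2,\dots]\quad(p\text{ odd}),\qquad \mathbb F_2[h_0,h_1,\dots]\quad(p=2).
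\]
Here we use that $b_j$ reduces to the usual cocycle $\sum_{0<k<p}\frac1p\binom pk[x^{kp^{j-1}}|x^{(p-k)p^{j-1}}]$. This follows from $(x'+x'')^{p^j}\equiv(x'^{\,p^{j-1}}+x''^{\,p^{j-1}})^p \pmod{p^2}$. For $p=2$ this cocycle is $h_{j-1}^2$. So, for every $p$, the ordered monomials give a basis of $H^*(\Omega\otimes\Fp)$. They are therefore independent, and $E\to\Omega$ is a quasi-isomorphism modulo $p$. Both complexes are free of finite rank in each weight, whence (1).

For $m$ admissible, let $m^*$ be obtained from $m$ by replacing the first factor $h_j\neq h_0$ by $b_j$. Then $m\mapsto m^*$ is a bijection onto the non-admissible ordered monomials other than $1$ and $h_0$. By the Leibniz rule, $\frac1p\delta m$ is $\pm m^*$ plus a combination of admissible monomials. This gives (2).
\end{proof}

\begin{propo}\label{basis}
Let $d\ge2$. The group $\Ext^i(\fa,S^d\circ\fa)=H^{i+1}(\Omega_d)$ is finite. Its $p$-primary part is the $\Fp$-vector space with basis the classes of the cocycles $\frac1p\delta m$, where $m$ runs over the admissible monomials of weight $d$ and degree $i$.
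\end{propo}

\begin{proof}
These classes are killed by $p$. By Lemma \ref{model}, they form an $\Fp$-basis of the localization at $p$ of the finitely generated group $H^{i+1}(\Omega_d)$.
\end{proof}

For $i=1$ and $i=2$, the admissible monomials are the $h_l$ with $l\ge1$ and the $h_nh_{l}$ with $0\leq n<l$. Up to sign, they yield the generators found in \cite{KV}.

\begin{proof}[Proof of Theorem \ref{A}]
An ordered monomial has weight $\epsilon_0+\sum_{j\ge1}n_jp^j$, where $n_j=\epsilon_j+m_j$. So weight $d$ requires $d\equiv\epsilon_0 \pmod p$. In that case the $n_j$ are the multiplicities of a partition $\pi$ of $(d-\epsilon_0)/p$ into powers of $p$. For $n_j>0$, the block of index $j$ is either $h_jb_j^{n_j-1}$, of degree $2n_j-1$, or $b_j^{n_j}$, of degree $2n_j$. Admissibility prescribes the first choice in the first block. Hence the admissible monomials attached to $\pi$ are counted by $t^{\epsilon_0}t^{2N(\pi)-N'(\pi)}(1+t)^{N'(\pi)-1}$. We conclude by Proposition \ref{basis}.
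\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A tensor product of two complexes $\Z\xrightarrow{p}\Z$ is a sum of two such complexes. By Lemma \ref{model}, $\overline E^{\otimes c}$ is thus the sum of $\Z h_0^{\otimes c}$ and of complexes $\Z\xrightarrow p\Z$ of weight $>c$. Such a complex, lying in degrees $n$ and $n+1$, contributes $t^n(1+t)$ to the Poincar\'e series of $\overline E^{\otimes c}$. By Proposition \ref{cobar}, it contributes $\Z/p$ to $\Ext^{n+1-c}$. Finally, the Poincar\'e series of $E$ is $(1+tu)\prod_{j\geq1}(1+tu^{p^j})/(1-t^2u^{p^j})$.
\end{proof}

Let $\sigma_p(d)$ be the sum of the numbers $2a-1$, where $a$ runs over the nonzero base-$p$ digits of $d$.

\begin{Corollary}\label{first}
If $d\ge2$ and $d\equiv0,1\pmod p$, the least $i$ for which $\Ext^i(\fa,S^d\circ\fa)$ has $p$-torsion is $\sigma_p(d)$.
\end{Corollary}

\begin{proof}
Replacing $p$ equal parts of $\pi$ by their sum lowers $2N(\pi)$ by $2p-2$ and lowers $N'(\pi)$ by at most one. So $2N(\pi)-N'(\pi)$ is minimal for the base-$p$ expansion.
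\end{proof}

\section{The complex $X_d$}\label{s3}

Let $A=\Zp[\tau]$, where $\tau$ has degree $0$, weight $0$ and level $1$, and put $\tau_j=\tau^{p^j}$. In Sections \ref{s3} to \ref{s5}, degrees are homological, $A$-modules are graded by the level, and tensor products of $A$-modules are taken over $A$.

\subsection{Construction}
In $\Gamma(\zeta)\otimes\Zp$, put $x_j=\zeta^{p^j}/p^{(p^j-1)/(p-1)}$, so that
\[
x_j^p=p\,x_{j+1}.
\]
For $n=\sum n_jp^j$ written in base $p$, put $x(n)=\prod x_j^{n_j}$. By Legendre's formula for $v_p(n!)$, the element $x(n)$ is a unit multiple of $\zeta^{[n]}$. Hence the $x(n)$ form a basis.

\begin{Defn}
Let $X$ be the graded commutative $A$-algebra
\[
X=A\otimes_\Z\Gamma(\zeta)\otimes_\Z\Lambda(e_0,e_1,\dots)\otimes_\Z\Gamma(f_1,f_2,\dots).
\]
The degree, weight and level are $(0,p^j,0)$ for $x_j$, they are $(1,p^j,p^j)$ for $e_j$, and $(2,p^j,p^j)$ for $f_j$. The differential is the derivation given by
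\[
\partial x_j=0,\qquad\partial e_j=\tau_jx_j,\qquad
\partial f_{j+1}^{[n]}=\bigl(\tau_j^{p-1}x_j^{p-1}e_j-p\,e_{j+1}\bigr)f_{j+1}^{[n-1]} .
\]
It preserves weight and level. For a composition $\mathbf d$, put $X_{\mathbf d}=X_{d_1}\otimes\dots\otimes X_{d_c}$. We denote by $X(c,d,r)$ the part of level $r$ of $(\overline X^{\otimes c})_d=\bigoplus_{\mathbf d}X_{\mathbf d}$.
\end{Defn}

\begin{propo}\label{X}
We have
\[
\Ext^i(T^c\circ\fa,L_{d,r}\circ\fa)\otimes\Zp\cong H^{i+c+r-d}\Hom_{\Zp}\bigl(X(c,d,r),\Zp\bigr).
\]
Consequently, the rank of $H_sX(c,d,r)$ is the rank of $\Ext^{d-r-c+s}$, and the torsion subgroup of $H_sX(c,d,r)$ is isomorphic to the $p$-primary torsion subgroup of $\Ext^{d-r-c+1+s}$.
\end{propo}

\begin{proof}
The graded dual of $\cH$ is the algebra $\Lambda(\eta)\otimes\Gamma(\xi)$, with $\partial\xi^{[n]}=\eta\,\xi^{[n-1]}$. The degree, weight and level are $(-1,1,0)$ for $\eta$ and $(0,1,1)$ for $\xi$. The dual of $\Omega\cH$ is the bar construction of this algebra, and the quotient by levels $>r$ dualizes to the subcomplex of levels $\le r$. Put
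\[
\cD=A\otimes_\Z\Lambda(\eta)\otimes_\Z\Gamma(\xi),\qquad\partial\xi^{[n]}=\tau\,\eta\,\xi^{[n-1]},
\]
and let $\mathrm B\cD$ be its bar construction over $A$. Setting $\tau=1$ identifies the part of level $r$ of $(\overline{\mathrm B\cD}^{\otimes c})_d$ with the $\Zp$-dual of $(\overline{\Omega\cH}^{\otimes c})_d^{\le r}$. By Proposition \ref{cobar}, it suffices to find an $A$-linear homotopy equivalence $\mathrm B\cD\simeq X$ preserving weight and level. The bar construction computes $A\Lot_\cD A$, so we may use any semifree resolution of $A$ over $\cD$.

Put $\cN=\cD\otimes_\Z\Gamma(\zeta)$, with $\partial\zeta^{[n]}=\eta\,\zeta^{[n-1]}$. The divided powers of $\omega=\tau\zeta-\xi$ are cycles of $\cN$. They span a subalgebra $G=A\otimes_\Z\Gamma(\omega)$, and a change of variables gives
\begin{equation}\label{N}
\cN=G\otimes_\Z\bigl(\Lambda(\eta)\otimes_\Z\Gamma(\zeta)\bigr).
\end{equation}
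The second factor is the sum of $\Z$ and a contractible complex.

Define $\omega_j\in G$ from $\omega$ as $x_j$ was defined from $\zeta$. Following Tate \cite{Ta}, let $Q$ be obtained from $G$ by adjoining exterior variables $e_j$ and divided power variables $f_{j+1}$, for $j\geq0$, with
\[
\partial e_j=\omega_j,\qquad\partial f_{j+1}=\omega_j^{p-1}e_j-p\,e_{j+1}.
\]
This complex is extended from a complex over $\Zp$ of finite rank in each weight. Modulo $p$, the latter is the tensor product of the periodic resolutions of $\Fp$ over the rings $\Fp[\omega_j]/(\omega_j^p)$. Hence $Q$ is a free resolution of $A$ over $G$.

By \eqref{N}, the augmentation $\cN\otimes_GQ\to A$ is a quasi-isomorphism. Its source is free as a graded $\cD$-module, with finitely many generators in each weight. Filtering the generators by weight and then by degree shows that it is semifree. Therefore
\[
\mathrm B\cD\simeq A\otimes_\cD\cN\otimes_GQ=\bigl(A\otimes_\Z\Gamma(\zeta)\bigr)\otimes_GQ .
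\]
Here $\omega_j$ acts on the first factor as $\tau_jx_j$, so the right-hand side is $X$. The last assertion of the proposition is the universal coefficient theorem.
\end{proof}

\subsection{Special ideals}

\begin{Defn}
An ideal of $A$ is \emph{special} if it has the form $J=\tau^a\prod_{i=1}^v(p,\tau^{k_i})$, with $a,v\ge0$ and $1\le k_1\le\dots\le k_v$. It is generated by its \emph{standard generators}
\[
g_i=p^{v-i}\tau^{a+k_1+\dots+k_i}\qquad(0\le i\le v).
\]
For $d\ge1$ and $v=v_p(d)$, we put $J_d=\tau\prod_{i=1}^{v}(p,\tau^{p^i-p^{i-1}})$. Its standard generators are the $p^{v-i}\tau_i$.
\end{Defn}

\begin{Lemma}\label{pres}
The relations $p\,g_i=\tau^{k_i}g_{i-1}$, for $1\le i\le v$, form a basis of the module of relations between the standard generators of $J$.
\end{Lemma}

\begin{proof}
These relations are independent, since their matrix is triangular. Let $\tilde J$ be the module which they present. In level $r\ge a$, it is generated over $\Zp$ by a single element, namely a power of $\tau$ times the last $g_i$ of level $\le r$. This cyclic module maps onto the part of level $r$ of $J$, which is free of rank one. So $\tilde J\to J$ is bijective.
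\end{proof}

\subsection{The decomposition of $X_d$}
Fix $d\ge1$ and put $v=v_p(d)$. Let $Y_d\subset X_d$ be the $A$-span of the elements
\begin{equation}\label{Y}
x(d),\qquad e_j\,x(d-p^j)\quad(0\le j\le v),\qquad f_j\,x(d-p^j)\quad(1\le j\le v).
\end{equation}
For $1\le j\le v$ we have $x(d-p^{j-1})=x_{j-1}^{p-1}x(d-p^j)$, and $x(d)=x_v\,x(d-p^v)$. It follows that
\begin{align*}
\partial\bigl(e_j\,x(d-p^j)\bigr)&=p^{v-j}\tau_j\,x(d),\\
\partial\bigl(f_j\,x(d-p^j)\bigr)&=\tau^{p^j-p^{j-1}}e_{j-1}\,x(d-p^{j-1})-p\,e_j\,x(d-p^j).
\end{align*}
By Lemma \ref{pres}, $Y_d$ is a free resolution of $A/J_d$.

The other summands arise as follows. Suppose that $\partial q=\tau^\ell q'-p\,q''$ in a complex of free $A$-modules. Then $\tau^\ell\partial q'=p\,\partial q''$, so there is a unique element $q'''$, necessarily a cycle, with
\begin{equation}\label{kos}
\partial q'=p\,q''',\qquad\partial q''=\tau^\ell q'''.
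\end{equation}
If $q,q',q'',q'''$ are homogeneous and linearly independent, they span a Koszul complex. It resolves a copy of $A/(p,\tau^\ell)$ generated by the class of $q'''$.

For $k\ge0$, let $W^k\subset X$ be the $\Zp$-span of the basis monomials which involve only the $x_j,e_j,f_j$ with $j>k$. All weights in $W^k$ are multiples of $p^{k+1}$. Let $M^k$ be the set of those monomials of $W^k$ which involve some $e_j$ or $f_j$, and which do not involve $e_j$ for the least such $j$. Finally, let $d^{(k)}$ be the largest multiple of $p^{k+1}$ which is smaller than $d$.

\begin{theorem}\label{decomp}
The complex $X_d$ is the direct sum of $Y_d$ and of Koszul complexes indexed by the pairs $(k,m)$, where $0\le k\le v$ and $m\in M^k$ has weight $d^{(k)}$. If $m$ has degree $s$ and level $l$, the corresponding summand resolves
\begin{itemize}
\item a copy of $A/(p,\tau_k^{p-1})$ generated in degree $s$ and level $l+p^k$, if $k<v$;
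\item a copy of $A/(p,\tau_v)$ generated in degree $s-1$ and level $l$, if $k=v$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\beta$ be the derivation of $W^k$ which kills the $x_j$ and $e_j$ and sends $f_j^{[n]}$ to $e_jf_j^{[n-1]}$. Then $\beta^2=0$. Let $m=f_j^{[n]}m'\in M^k$, where $j$ is the least index as above and $m'$ does not involve $f_j$. Then $\beta m$ is $e_jf_j^{[n-1]}m'$ plus a combination of elements of $M^k$. Hence:
\begin{equation}\label{W}
\text{the $x(n)$ with $p^{k+1}\mid n$, and the $m$ and $\beta m$ with $m\in M^k$, form a basis of $W^k$.}
\end{equation}

Let $w\mapsto w^\flat$ and $w\mapsto w^\sharp$ be the linear endomorphisms of $W^k$ which replace the factor $f_{k+1}^{[n]}$ of a monomial by $f_{k+1}^{[n-1]}$ and by $f_{k+1}^{[n+1]}$ respectively. Here $n\geq0$ and $f_{k+1}^{[-1]}=0$. We have $(w^\sharp)^\flat=w$, and $\flat$ commutes with $\beta$. Put $\varepsilon_k=x_k^{p-1}e_k$. Since $\tau_k^p$ divides $\tau_j$ for $j>k$, the definition of $\partial$ gives, for $w\in W^k$,
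\begin{equation}\label{dw}
\partial w=\tau_k^{p-1}\bigl(\varepsilon_kw^\flat+\tau_k\theta(w)\bigr)-p\,\beta w\qquad\text{with }\theta(w)\in A\,W^k .
\end{equation}

Let $X^k$ be the $A$-span of the subspaces $x_k^aW^k$ and $x_k^ae_kW^k$, for $0\le a<p$. Then $X^{k+1}$ is the $A$-span of the kernel of $\flat$ on $W^k$, and we have a filtration
\[
X_d=X_d^0\supset X_d^1\supset\dots\supset X_d^{v+1}=0 .
\]
For each $k\leq v$ we exhibit elements of $X^k_d$ which give a $\Zp$-basis of $X_d^k/(X_d^{k+1}+\tau X_d^k)$. Write $W$ for the part of weight $d^{(k)}$ of $W^k$.

\emph{The case $k<v$.} Here $p^{k+1}$ divides $d$, so $X_d^k$ is spanned by the parts of weight $d$ of $W^k$ and of $\varepsilon_kW^k$. As $d^{(k)}=d-p^{k+1}$, the quotient is $W^\sharp\oplus\varepsilon_kW$. For $m\in M^k\cap W$, put
\[
q=m^\sharp,\qquad q'=\varepsilon_km+\tau_k\theta(q),\qquad q''=\beta q .
\]
By \eqref{dw}, $\partial q=\tau_k^{p-1}q'-p\,q''$. We have $(q'')^\flat=\beta m$ and $\beta q''=0$. So \eqref{dw} and \eqref{kos} give $q'''=\varepsilon_k\beta m+\tau_k\theta(q'')$. Moreover $q''-(\beta m)^\sharp$ is killed by $\flat$, hence lies in $X^{k+1}$. The images of $q,q',q'',q'''$ in the quotient are therefore
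\[
m^\sharp,\qquad\varepsilon_km,\qquad(\beta m)^\sharp,\qquad\varepsilon_k\beta m .
\]
By \eqref{W}, we obtain a basis by adding the two elements
\[
x(d^{(k)})^\sharp=f_{k+1}\,x(d-p^{k+1}),\qquad\varepsilon_k\,x(d^{(k)})=e_k\,x(d-p^k).
\]

\emph{The case $k=v$.} Write $d=d^{(v)}+\alpha p^v$ with $0<\alpha<p$, and put $\mu=x_v^\alpha$ and $\nu=x_v^{\alpha-1}e_v$. The quotient is $\mu W\oplus\nu W$. Since $\partial\nu=\tau_v\mu$ and $\nu\varepsilon_v=0$, formula \eqref{dw} yields
\[
\partial(\nu w)=\tau_v\bigl(\mu w-\tau_v^{p-1}\nu\,\theta(w)\bigr)+p\,\nu\beta w .
\]
For $m\in M^v\cap W$, put
\[
q=\nu m,\qquad q'=\mu m-\tau_v^{p-1}\nu\,\theta(m),\qquad q''=-\nu\beta m .
\]
Then $\partial q=\tau_vq'-p\,q''$, and the same formula applied to $w=\beta m$ computes $q'''$. The images of $q,q',q'',q'''$ in the quotient are
\[
\nu m,\qquad\mu m,\qquad-\nu\beta m,\qquad-\mu\beta m .
\]
By \eqref{W}, we obtain a basis by adding $\mu\,x(d^{(v)})=x(d)$ and $\nu\,x(d^{(v)})=e_v\,x(d-p^v)$.

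The elements added in the two cases are exactly those of \eqref{Y}. Together with all the quadruples $q,q',q'',q'''$, they are homogeneous and give a $\Zp$-basis of $X_d/\tau X_d$. So they form an $A$-basis of the graded free module $X_d$. This proves the decomposition. The degrees and levels in the statement are those of $q'''$.
\end{proof}

\section{Computation of $\Ext^*(\fa,L_{d,r}\circ\fa)$}\label{s4}

\begin{proof}[Proof of Theorem \ref{C}]
We read off the homology of $X_d$ in level $r$ from Theorem \ref{decomp}. Since $r\ge1$, the summand $Y_d$ contributes $\Z/p^{v-j}$ in degree $0$, where $j=\min(v,\lfloor\log_pr\rfloor)$. The order of this group is the $p$-part of $d/\gcd(d,\mathrm{lcm}(1,\dots,r))$.

Consider a pair $(k,m)$, and write the level of $m$ as $np^{k+1}$. The homology of the corresponding summand is one copy of $\Z/p$ in each level of the interval
\[
[\,np^{k+1}+p^k,\ (n+1)p^{k+1})\quad\text{if }k<v,\qquad[\,np^{v+1},\ np^{v+1}+p^v)\quad\text{if }k=v .
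\]
This interval contains $r$ if and only if $n=\lfloor r/p^{k+1}\rfloor$ and, in addition, $r_k\ne0$ in the first case and $r_v=0$ in the second. As $r<d$, this value of $n$ satisfies $np^{k+1}\le d^{(k)}$. So each monomial of $M^k$ in the $e_j$ and $f_j$ alone, of level $np^{k+1}$, is completed by a unique factor $x(n')$ to a monomial of weight $d^{(k)}$.

Such monomials are indexed by a partition of $n$ into powers of $p$, with multiplicities $n_j$, and a choice between $f_j^{[n_j]}$ and $e_jf_j^{[n_j-1]}$ in each nonempty block except the first. Counted by degree, they give $tB_n(t)$. The contribution to the homology is thus $tB_n(t)$ for $k<v$ and $B_n(t)$ for $k=v$. These polynomials have no constant term.

In particular, all the groups $H_sX(1,d,r)$ are finite. By Proposition \ref{X}, the Ext-groups are finite and $H_sX(1,d,r)$ is the $p$-primary part of $\Ext^{d-r+s}(\fa,L_{d,r}\circ\fa)$.
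\end{proof}

\section{Computation of $\Ext^*(T^c\circ\fa,L_{d,r}\circ\fa)$}\label{s5}

We first determine the homology of $X(c,d,r)$ up to summands $\Z/p$. We then count all the summands by reducing modulo $p$.

\subsection{Tensor products of special ideals}
An object of the derived category of graded $A$-modules is called \emph{negligible} if $p$ times its identity is zero. Negligible objects are stable under shifts, finite sums and derived tensor product with any object. Their homology is killed by $p$. We write $C\approx C'$ if $C$ is isomorphic to the sum of $C'$ and a negligible object. Theorem \ref{decomp} gives $X_d\approx A/J_d$.

\begin{Lemma}\label{prod}
Let $J$ and $J'$ be special ideals. Then $JJ'$ is special, and
\[
J\Lot J'\approx JJ',\qquad (A/J)\Lot J'\approx J'/JJ' .
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{pres}, $J'$ has projective dimension at most one. So $\Tor_n(J,J')=\Tor_{n+1}(A/J,J')=0$ for $n\ge1$. Hence $J\Lot J'=J\otimes J'$, and $(A/J)\Lot J'$ is the cone of the multiplication $J\otimes J'\to J'$. Both formulas follow once we show that $J\otimes J'\to JJ'$ has a section whose cokernel is killed by $p$.

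Let $(k_i)$ and $(k'_j)$ be the exponents of $J$ and $J'$, and let $g_i$ and $g'_j$ be their standard generators. Shuffle the two sequences into a nondecreasing sequence $(k''_n)$. Then $JJ'$ is special, with exponents $(k''_n)$. Suppose that, among the first $n$ terms, $i_n$ come from $J$ and $j_n$ come from $J'$. The element $\gamma_n=g_{i_n}\otimes g'_{j_n}$ maps to the $n$-th standard generator of $JJ'$, and $p\gamma_n=\tau^{k''_n}\gamma_{n-1}$. By Lemma \ref{pres}, the $\gamma_n$ define a section.

Now let $i+j=n$ with $i<i_n$. Then $j>j_n$, so $k_{i+1}\le k'_j$ and
\[
p\,g_i\otimes g'_j=\tau^{k'_j}\,g_i\otimes g'_{j-1}=\tau^{k'_j-k_{i+1}}\,p\,g_{i+1}\otimes g'_{j-1}.
\]
Iterating, we find $p\,g_i\otimes g'_j\in A\gamma_n$. The case $i>i_n$ is symmetric. So $p$ kills the cokernel of the section.
\end{proof}

\begin{propo}\label{big}
Let $\mathbf d$ be a composition, let $o=o(\mathbf d)$ and put $J_U=\prod_{a\in U}J_{d_a}$. Then
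\[
X_{\mathbf d}\approx\bigoplus_{U\subset\{1,\dots,c\}\setminus\{o\}}\bigl(J_U/J_{U\cup\{o\}}\bigr)[\,|U|\,],
\]
where $[s]$ raises the degree by $s$.
\end{propo}

\begin{proof}
Write $J=J_{d_o}$. For every $a$ we have $J_{d_a}\subset J$, since $v_p(d_a)\geq v_p(d_o)$. Consider the triangle
\[
(A/J)\Lot J_{d_a}\to A/J\to(A/J)\Lot(A/J_{d_a})\to .
\]
The third term has $H_0=A/J$, so its truncation to $H_0$ is a retraction of the second map. Therefore
\[
(A/J)\Lot(A/J_{d_a})\cong(A/J)\Lot\bigl(A\oplus J_{d_a}[1]\bigr).
\]
We apply this to each $a\ne o$ in turn. With Theorem \ref{decomp}, it gives
\[
X_{\mathbf d}\approx\bigoplus_{U\not\ni o}\Bigl((A/J)\Lot\bigotimes^{\mathbf L}_{a\in U}J_{d_a}\Bigr)[\,|U|\,].
\]
Repeated use of Lemma \ref{prod} finishes the proof.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{propo}\label{modp}
We have $\sum_{s,d,r}\dim H_s\bigl(X(c,d,r)\otimes\Fp\bigr)\,t^su^dz^r=F_c$.
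\end{propo}

\begin{proof}
Let $C(\ell)$ be the complex $\Fp[\tau]\xrightarrow{\tau^\ell}\Fp[\tau]$. By a copy of $C(\ell)$ we mean a shift of it in the three gradings. If $\ell\le\ell'$, then $\tau^{\ell'}$ is null-homotopic on $C(\ell)$, so $C(\ell)\otimes C(\ell')$ is a sum of two copies of $C(\ell)$.

The complex $X/p$ is the tensor product of the complexes $Z_j$, $j\ge0$, where $Z_j$ has $\Fp[\tau]$-basis $x_j^ae_j^\epsilon f_{j+1}^{[n]}$ with $0\le a<p$, $\epsilon\in\{0,1\}$ and $n\ge0$. Each $Z_j$ is the sum of $\Fp[\tau]\cdot1$ and of the two-term complexes
\[
x_j^{a-1}e_jf_{j+1}^{[n]}\mapsto\tau^{\ell_{2j}}x_j^af_{j+1}^{[n]}\quad(0<a<p),\qquad
f_{j+1}^{[n+1]}\mapsto\tau^{\ell_{2j+1}}x_j^{p-1}e_jf_{j+1}^{[n]} .
\]
Let $Z'_j$ be the summand obtained by omitting the complexes of the first kind. Put
\[
V_{2j}=\bigotimes_{k\ge j}Z_k,\qquad V_{2j+1}=Z'_j\otimes V_{2j+2}.
\]
Then $V_0=X/p$, and the monomial basis of $V_n$ has generating series $\Phi_n$.

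The sequence $(\ell_n)$ is nondecreasing. By the first paragraph, $\overline V_n$ is a sum of copies of complexes $C(\ell)$ with $\ell\ge\ell_n$, and it is the sum of $\overline V_{n+1}$ and of copies of $C(\ell_n)$. Hence $\overline V_n^{\otimes c}$ is the sum of $\overline V_{n+1}^{\otimes c}$ and of copies of $C(\ell_n)$. The bases of these copies have total series $(\Phi_n-1)^c-(\Phi_{n+1}-1)^c$.

If the basis of a copy of $C(\ell)$ has series $g\cdot(1+tz^\ell)$, its homology has series $g\cdot(1-z^\ell)/(1-z)$. In a given weight, $\overline V_n$ vanishes for large $n$. Summing over $n$ gives $F_c$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
The ideal $J_U$ is generated by the elements $\prod_{a\in U}p^{v_p(d_a)-j_a}\tau^{p^{j_a}}$ with $0\le j_a\le v_p(d_a)$. So its part of level $r$ is zero if $|U|>r$, and is $p^{\varphi_{\mathbf d,r}(U)}\Zp\,\tau^r$ otherwise. For $o=o(\mathbf d)\notin U$, the part of level $r$ of $J_U/J_{U\cup\{o\}}$ is therefore
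\[
\begin{cases}
\Z/p^{\varphi_{\mathbf d,r}(U\cup\{o\})-\varphi_{\mathbf d,r}(U)}&\text{if }|U|<r,\\
\Zp&\text{if }|U|=r,\\
0&\text{if }|U|>r .
\end{cases}
\]
By Proposition \ref{big}, $H_sX(c,d,r)$ is the sum of these groups, over the pairs $(\mathbf d,U)$ with $|U|=s$, and of an $\Fp$-vector space. There are $\binom{d-1}{c-1}\binom{c-1}r=\rho$ pairs with $|U|=r$. With Proposition \ref{X}, this proves (1) and (3).

Let $n_s$ be the number of nonzero cyclic summands of the torsion subgroup of $H_sX(c,d,r)$. The universal coefficient theorem gives
\[
\sum_s\dim H_s\bigl(X(c,d,r)\otimes\Fp\bigr)\,t^s=\rho t^r+(1+t)\sum_sn_st^s .
\]
So (2) follows from Propositions \ref{X} and \ref{modp}.\qed

\begin{Example}
Take $p=2$, $c=2$, $d=8$ and $r=2$, so that $\rho=0$. The coefficient of $u^8z^2$ in $F_2$ is $1+10t+9t^2=(1+t)(1+9t)$. For $|U|=1$, the composition $(4,4)$ gives $h=3$, and the compositions $(2,6)$ and $(6,2)$ give $h=2$. No other pair gives $h\geq2$. Hence the $2$-primary part of $\Ext^i(T^2\circ\fa,S_{(3,1^5)}\circ\fa)$ is
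\[
\Z/2\quad(i=5),\qquad\Z/8\oplus(\Z/4)^{2}\oplus(\Z/2)^{6}\quad(i=6),
\]
and it vanishes in the other degrees.
\end{Example}

\section{On two questions of Kim and Vespa}\label{s6}

\subsection{Comparison with functors on free abelian groups}
Let $\mathcal F(\ab;\Z)$ be the category of functors from finitely generated free abelian groups to abelian groups, and let $I$ be the inclusion functor. Kim and Vespa show that $\Ext^1_{\mathcal F(\ab;\Z)}(I,S^d)\to\Ext^1(\fa,S^d\circ\fa)$ is bijective by comparing their calculation with that of \cite{FP}. They ask for a conceptual reason. A standard hyper-Ext argument supplies one, and it needs neither calculation.

\begin{propo}\label{compare}
For $F\in\mathcal F(\ab;\Z)$, there is a spectral sequence
\[
E_2^{i,j}=\Ext^i_{\mathcal F(\ab;\Z)}(\Lambda^{j+1},F)\Longrightarrow\Ext^{i+j}(\fa,F\circ\fa)\qquad(i,j\geq0),
\]
whose edge map is induced by $-\circ\fa$. In particular, we have an exact sequence
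\[
0\to\Ext^1_{\mathcal F(\ab;\Z)}(I,F)\to\Ext^1(\fa,F\circ\fa)\to\Hom_{\mathcal F(\ab;\Z)}(\Lambda^2,F).
\]
The last term is zero for $F=S^d$.
\end{propo}

\begin{proof}
Let $\cR'$ be the positive part of the normalized bar complex, viewed as a functor of a free abelian group. It is a complex of projectives of $\mathcal F(\ab;\Z)$, and $H_n(\cR')=\Lambda^n$ for $n\ge1$. By the Yoneda lemma, the natural map $\cR\to\cR'\circ\fa$ induces an isomorphism $\Hom(\cR',F)\cong\Hom(\cR,F\circ\fa)$. We take the hyper-Ext spectral sequence of the left-hand side. The map $\cR\to\cR'\circ\fa$ is the identity on $H_1$, which identifies the edge map.

A natural map $\Lambda^2\to S^d$ is determined by the image $g(x',x'')$ of the generator of $\Lambda^2(\Z^2)$. Naturality gives $g(2x',x'')=g(x',2x'')=2g(x',x'')$, so $g$ is a multiple of $x'x''$. It is also antisymmetric, hence zero.
\end{proof}

\subsection{The map $\phi_d$}
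In \cite[Section 5]{KV}, the complex $\mathrm D^\bullet_{d,p^N}$ is obtained from $\mathrm C_d^\bullet\otimes\Z/p^N$ by replacing each binomial coefficient by its $p$-part. For $p\mid d$, a cochain map $\phi_d:\mathrm D^\bullet_{d,p^N}\to\mathrm D^\bullet_{d/p,p^N}$ is defined there. It sends $\langle n_1\cdots n_k\rangle$ to $\langle(n_1/p)\cdots(n_k/p)\rangle$ if $p$ divides all the $n_j$, and to $0$ otherwise. For $d>p$, Kim and Vespa prove that $H^1(\phi_d)$ is injective, and they express the hope that this persists in higher degrees.

\begin{propo}\label{phi}
Let $p\mid d$, $d>p$ and $N\ge1$. For every $k$, there is an exact sequence
\[
0\to H^{k-2}(\mathrm D^\bullet_{d-p,p^N})\to H^k(\mathrm D^\bullet_{d,p^N})\xrightarrow{\phi_d}H^k(\mathrm D^\bullet_{d/p,p^N})\to0 .
\]
Thus $H^k(\phi_d)$ is bijective for $k\le\sigma_p(d-p)$, and is not injective for $k=\sigma_p(d-p)+1$.
\end{propo}

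\begin{proof}
Let $u_n$ be the part of $n!$ prime to $p$. In the basis $x^n/u_n$ of $\Zp[x]$, the coefficients of the coproduct are the $p$-parts of the binomial coefficients. This identifies $\mathrm D^\bullet_{d,p^N}$ with $\Omega_d^{\bullet+1}\otimes\Z/p^N$. The map $\phi_d$ comes from the endomorphism $\phi$ of the differential graded algebra $\Omega\otimes\Zp$ which sends $[x^{pn}/u_{pn}]$ to $[x^n/u_n]$ and kills the other generators.

Rescale $h_j$ and $b_j$ by $1/u_{p^j}$. Then $\phi(h_j)=h_{j-1}$ for $j\ge1$. Applying $\delta$, we get $\phi(b_1)=0$ and $\phi(b_j)=b_{j-1}$ for $j\ge2$. No ordered monomial of weight $d$ contains $h_0$. So $\phi$ maps $E_d\otimes\Zp$ onto $E_{d/p}\otimes\Zp$, and the kernel is spanned by the monomials containing $b_1$. This kernel is $E_{d-p}\otimes\Zp$, shifted by two degrees.

By Lemma \ref{model}, all three complexes are sums of complexes $\Zp\xrightarrow p\Zp$. So, in each degree, their cohomology with coefficients in $\Z/p^N$ has length equal to the rank of the complex in that degree. The lengths therefore add up, and the connecting maps of the long exact sequence vanish. Finally, by Corollary \ref{first}, the first nonzero cohomology group of $\mathrm D^\bullet_{d-p,p^N}$ lies in degree $\sigma_p(d-p)-1$.
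\end{proof}

For instance, $H^2(\phi_d)$ is not injective when $d=p+p^j$ with $j\ge1$.

\end{document}
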